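\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}

\begin{document}
\title{Decomposable and scalar liftings of $k$-hyponormal tuples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every polynomial in a commuting hyponormal tuple has Bishop's property $(\beta)$, and hence lifts to a decomposable operator. For $k$-hyponormal tuples the constant in property $(\beta)$ on discs of radius $\rho$ is at most $\exp(C\rho^{-2/k})$, and weighted shifts show that the exponent $2/k$ is optimal for every $k$. We also construct, for every $k$, a $k$-hyponormal pair of commuting subnormal operators which lifts to no decomposable pair on any Banach space. Thus Putinar's theorem that hyponormal operators are subscalar fails in two variables.
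\end{abstract}
\maketitle

\section{Notation and Preliminaries}

The Lifting Problem for Commuting Subnormals is to decide when commuting subnormal operators extend to commuting normal operators. Abrahamse \cite{Abr} and Lubin \cite{Lu} found pairs that do not. Curto, Muhly and Xia \cite{CMX} conjectured that joint hyponormality is the missing hypothesis. Curto and Yoon \cite{CuYo1} disproved this, and Curto, Lee and Yoon \cite{CLY} showed that $k$-hyponormality is insufficient for each fixed $k$. Subnormality of the sum is insufficient too \cite{LLY}.

These results leave open whether joint hyponormality provides a lifting of some other kind. In one variable it does: by Putinar's theorem \cite{Pu1}, a hyponormal operator, subnormal or not, extends to an operator with a $C^\infty$ functional calculus. In this paper we settle the corresponding question for commuting tuples. Each operator in the algebra generated by the tuple has a decomposable lifting. In general there is no lifting with a smooth calculus, and there is no simultaneous decomposable lifting.

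Let $\bT=(T_1,\dots,T_n)$ be a commuting tuple of bounded operators on a complex Hilbert space $\cH$. We write $|\cdot|$ for the Euclidean norm, $|\cdot|_1$ for the $\ell^1$ norm, and $e_j$ for the unit coordinate vectors. Given $k\ge1$, put
\[
\cI:=\{\alpha\in\Z_+^n:|\alpha|_1\le k\}.
\]
Following \cite{CLY}, $\bT$ is \emph{$k$-hyponormal} if
\begin{equation}\label{khyp}
\sum_{\alpha,\beta\in\cI\setminus\{0\}}\langle(\bT^{*\alpha}\bT^\beta-\bT^\beta\bT^{*\alpha})f_\alpha,f_\beta\rangle\ge0\qquad(f_\alpha\in\cH).
\end{equation}
The case $k=1$ is joint hyponormality \cite{Ath}, \cite{CMX}. We call $\bT$ \emph{weakly $k$-hyponormal} if $q(\bT)$ is hyponormal for all polynomials $q$ of degree at most $k$. This follows from (\ref{khyp}). For $k=1$ it is \emph{weak hyponormality} \cite{CoSz}, and it is strictly weaker than joint hyponormality (see \cite{CuYo2}).

Let $\bS$ be a commuting $n$-tuple on a Banach space $\cX$, and let $\sigma(\bS)$ be its Taylor spectrum. We say that $\bT$ \emph{lifts to} $\bS$ if some bounded operator $J:\cH\to\cX$ is bounded below and satisfies $JT_j=S_jJ$ for all $j$. The tuple $\bS$ is \emph{generalized scalar} if a continuous unital homomorphism $C^\infty(\C^n)\to\mathcal B(\cX)$ sends each $z_j$ to $S_j$. Tuples that lift to such an $\bS$ are \emph{subscalar}. The tuple $\bS$ is \emph{decomposable} \cite{Fru} if closed invariant subspaces $\cE(F)$ can be assigned to the closed sets $F\subseteq\C^n$ so that:
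\begin{itemize}
\item $\cE(\emptyset)=0$, $\cE(\C^n)=\cX$, and $\cE$ preserves countable intersections;
\item $\sigma(\bS|_{\cE(F)})\subseteq F$;
\item $\cX=\sum_i\cE(\overline{G_i})$ for every finite open cover $\{G_i\}$ of $\C^n$.
\end{itemize}
Normal tuples are generalized scalar, and generalized scalar tuples are decomposable; see \cite{Fru}, \cite{EsPu}.

An operator $A$ has \emph{Bishop's property $(\beta)$} if, for vector-valued holomorphic functions $f_i$ on any open subset of $\C$, locally uniform convergence $(A-z)f_i(z)\to0$ implies locally uniform convergence $f_i\to0$. Albrecht and Eschmeier \cite{AlEs} proved that $A$ has $(\beta)$ if and only if it lifts to a decomposable operator.

Our examples are weighted shifts with scalar or matrix weights. Let $W$ be a finite-dimensional vector space, and let $\Gamma=(\Gamma_v)_{v\in\Z_+^n}$ be a family of inner products on $W$. In the Hilbert space $\bigoplus_v(W,\Gamma_v)$, denote by $[w]_v$ the vector $w$ placed in the summand $v$. The \emph{shift with moments $\Gamma$} is defined by $T_j[w]_v:=[w]_{v+e_j}$. For $W=\C$ this is an ordinary $n$-variable weighted shift. The next lemma adapts the sufficiency part of \cite[Theorem 2.4]{CLY} and of Berger's theorem.

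\begin{lemma}\label{shift}
Assume the following.

\noindent{\rm(H)} For all $v\in\Z_+^n$ and $w_\alpha\in W$, the Hankel form $\sum_{\alpha,\beta\in\cI}\Gamma_{v+\alpha+\beta}(w_\alpha,w_\beta)$ is nonnegative.

\noindent{\rm(S)} There is $C$ such that, for all $v$ and $j$, we have $\Gamma_{v+me_j}=\int_{[0,C]}t^m\,dF(t)$ $(m\ge0)$ for some measure $F$ whose values are positive semidefinite forms.

\noindent Then the shift $\bT$ with moments $\Gamma$ is $k$-hyponormal, each $T_j$ is subnormal, and $\|T_j\|^2\le C$.
\end{lemma}

\begin{proof}
If $v_j=0$, the summands $v+me_j$ $(m\ge0)$ span a reducing subspace for $T_j$. The map $[w]_{v+me_j}\mapsto t^{m/2}w\otimes\delta_m$ embeds it isometrically in $L^2(F)\otimes\ell^2(\Z_+)$. It intertwines $T_j$ with the tensor product of multiplication by $\sqrt t$ and the unilateral shift. This gives subnormality and the norm bound.

With $f_0:=-\sum_{\alpha\ne0}\bT^{*\alpha}f_\alpha$, the sum in (\ref{khyp}) equals $\sum_{\alpha,\beta\in\cI}\langle\bT^\beta f_\alpha,\bT^\alpha f_\beta\rangle$. Write $f_\alpha=\sum_u[w_{\alpha,u}]_{u+\alpha}$, where $u\in\Z^n$ and $u+\alpha\ge0$. If $u^-$ is the negative part of $u$, the sum becomes
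\[
\sum_{u\in\Z^n}\ \sum_{\alpha,\beta\ge u^-}\Gamma_{u+\alpha+\beta}(w_{\alpha,u},w_{\beta,u}).
\]
After subtracting $u^-$ from $\alpha$ and $\beta$, each inner sum is a Hankel form at $u+2u^-\in\Z_+^n$.
\end{proof}

\section{Main Results}

We study the following form of the Lifting Problem.

\begin{problem}\label{prob}
Let $\bT$ be a commuting hyponormal, or $k$-hyponormal, tuple, possibly with subnormal components. Does $\bT$ lift to a generalized scalar tuple, or to a decomposable one? Do the operators $p(\bT)$ have such liftings?
\end{problem}

Recent work on hyponormal tuples includes \cite{CuYo2} and \cite{CRS}, but to our knowledge Problem \ref{prob} has been open already for $k=1$. Putinar's theorem covers $p(\bT)$ when $\deg p\le k$. For higher degrees we need a quantitative form of property $(\beta)$.

\begin{definition}
For an operator $A$ and $\rho>0$, let $\beta_A(\rho)\in[0,\infty]$ be the least constant such that
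\[
\|f(z_0)\|\le\beta_A(\rho)\sup_{|z-z_0|\le\rho}\|(A-z)f(z)\|
\]
for all $z_0\in\C$ and all vector-valued $f$ holomorphic near the closed disc $|z-z_0|\le\rho$.
\end{definition}

If $\beta_A(\rho)$ is finite for all small $\rho$, then $A$ has $(\beta)$. Our first result is the positive part of the answer.

\begin{theorem}\label{thmA}
Let $\bT$ be a commuting weakly $k$-hyponormal $n$-tuple, $k\ge1$, and let $A=p(\bT)$ for a polynomial $p$ of any degree. Then there is a constant $C$ such that
\[
\beta_A(\rho)\le\exp(C\rho^{-2/k})\qquad(0<\rho\le1).
\]
In particular, every polynomial in a commuting hyponormal tuple has property $(\beta)$ and lifts to a decomposable operator.
\end{theorem}

The estimate is optimal, and the lifting cannot be made generalized scalar.

\begin{theorem}\label{thmB}
Let $k\ge1$.

\noindent{\rm(i)} There is a $k$-hyponormal $(k+1)$-variable weighted shift $\bT$, with subnormal components, such that $A=T_1T_2\cdots T_{k+1}$ satisfies
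\[
\beta_A(\rho)\ge\exp(c\rho^{-2/k})
\]
for some $c>0$ and all small $\rho$. This operator $A$ is not subscalar.

\noindent{\rm(ii)} There is a $k$-hyponormal $2$-variable weighted shift $(T_1,T_2)$, with $T_1$ and $T_2$ subnormal, such that $T_1^kT_2$ is not subscalar. Consequently the pair is not subscalar.
\end{theorem}

Finally, the liftings in Theorem \ref{thmA} cannot be chosen simultaneously.

\begin{theorem}\label{thmC}
For every $k\ge1$ there is a $k$-hyponormal pair of commuting subnormal operators which does not lift to any decomposable pair on any Banach space. It can be taken to be a direct sum of $2$-variable shifts with matrix weights.
\end{theorem}

\begin{remark}
(i) The pairs in \cite{CuYo1} and \cite{CLY} are shown to have no normal extension on a Hilbert space containing $\cH$ isometrically. Theorems \ref{thmB} and \ref{thmC} exclude much larger classes of extensions, and their conclusions survive any equivalent renorming of $\cH$.

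(ii) For $k=1$, Theorem \ref{thmB}(i) concerns pairs. For $k\ge2$ it uses $k+1$ variables. If only pairs are allowed, our proofs place the optimal exponent between $4/(k^2+3k-2)$ and $2/k$, and we do not determine it.
\end{remark}

\section{Proofs of Theorems \ref{thmA} and \ref{thmB}}

The proof of Theorem \ref{thmA} uses a quadratically penalized maximum, a device familiar from the theory of viscosity solutions \cite{CIL}. It produces a vector so concentrated at one point of $\C^n$ that $p$ can be replaced by its Taylor polynomial of degree $k$.

\begin{lemma}\label{double}
Let $\bT$ and $A$ be as in Theorem \ref{thmA}. There are constants $C_0$ and $\Lambda_0$ with the following property. Let $\Lambda\ge\Lambda_0$, and let $\Delta$ be a closed disc with center $z_1$ and radius $\delta:=C_0\Lambda^{-k/2}$. If $f$ is holomorphic near $\Delta$, $\|(A-z)f(z)\|\le1$ on $\Delta$, and $\|f(z_1)\|\ge e^\Lambda$, then $\|f\|>e^{2\Lambda}$ somewhere on $\Delta$.
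\end{lemma}

\begin{proof}
Rescaling $\bT$ and changing $p$ accordingly, we may assume that $\xi\cdot\bT:=\sum\xi_jT_j$ has norm at most $|\xi|$ for all $\xi\in\C^n$. Let $\Lambda\ge16$, and suppose that $\|f\|\le e^{2\Lambda}$ on $\Delta$. Put $g:=(A-z)f$, $r:=\Lambda/16$ and $K:=8\Lambda/\delta^2$. The function
\[
\Xi(\xi,z):=\log\|e^{\xi\cdot\bT}f(z)\|-\frac{|\xi|^2}r-K|z-z_1|^2
\]
attains its maximum over $\C^n\times\Delta$ at some point $(\xi_*,z_*)$. This maximum is at least $\Xi(0,z_1)\ge\Lambda$. Therefore $N:=\|e^{\xi_*\cdot\bT}f(z_*)\|\ge e^\Lambda$, and
\[
|\xi_*|^2/r-|\xi_*|+K|z_*-z_1|^2\le\Lambda .
\]
It follows that $|\xi_*|\le5r$ and $|z_*-z_1|\le\delta/2$.

Set $m:=2\overline{\xi_*}/r$ and $\mu:=2K\overline{(z_*-z_1)}$, so that $|m|\le10$ and $|\mu|\le K\delta$. For $\zeta\in\C^n$ and $|\omega|\le\delta/2$, define
\[
Y(\zeta,\omega):=N^{-1}e^{-m\cdot\zeta-\mu\omega}\,e^{(\xi_*+\zeta)\cdot\bT}f(z_*+\omega).
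\]
The maximality of $(\xi_*,z_*)$ says that $\log\|Y(\zeta,\omega)\|\le|\zeta|^2/r+K|\omega|^2$. Let $y:=Y(0,0)$, a unit vector, and let $y':=\partial_\omega Y(0,0)$. Since $\partial_\zeta^\alpha Y=(\bT-m)^\alpha Y$, Cauchy's estimates on the polydisc $|\zeta_j|\le r^{1/2}$, $|\omega|\le K^{-1/2}$ give
\begin{equation}\label{cauchy}
\begin{aligned}
\|(\bT-m)^\alpha y\|&\le\alpha!\,e^{n+1}r^{-|\alpha|_1/2},\\
\|(\bT-m)^\alpha y'\|&\le\alpha!\,e^{n+1}K^{1/2}r^{-|\alpha|_1/2}.
\end{aligned}
\end{equation}
We also have $(A-z_*-\omega)Y(0,\omega)=N^{-1}e^{-\mu\omega}e^{\xi_*\cdot\bT}g(z_*+\omega)$. Evaluating and differentiating at $\omega=0$, we obtain
\[
(A-z_*)y=h_0,\qquad(A-z_*)y'=y+h_1,
\]
where $\|h_0\|\le e^{-11\Lambda/16}$ and $\|h_1\|\le(2/\delta+K\delta)e^{-11\Lambda/16}$.

Let $q$ be the Taylor polynomial of $p$ of degree $k$ at $m$. Write $A-z_*=B+Q$ with $B:=q(\bT)-z_*$. Then $B$ is hyponormal, and $Q$ is a linear combination of the $(\bT-m)^\alpha$ with $k<|\alpha|_1\le\deg p$. Its coefficients are bounded because $|m|\le10$. Using $\|B^*y\|\le\|By\|$ and (\ref{cauchy}), we get
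\begin{align*}
1=\langle By'+Qy'-h_1,y\rangle
&\le\|y'\|\,(\|h_0\|+\|Qy\|)+\|Qy'\|+\|h_1\|\\
&\le C_1K^{1/2}r^{-(k+1)/2}+(C_1K^{1/2}+2/\delta+K\delta)e^{-11\Lambda/16},
\end{align*}
where $C_1$ depends only on $p$, $n$ and $k$. The first term equals $C_1\sqrt8\,4^{k+1}/C_0$, and we choose $C_0$ to make it $1/2$. The second term then tends to $0$ as $\Lambda\to\infty$. For large $\Lambda$ this is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Suppose that $\|(A-z)f(z)\|\le1$ for $|z-z_0|\le\rho$, and put $\Lambda:=\max\{\Lambda_0,(4C_0/\rho)^{2/k}\}$. Assume that $\|f(z_0)\|\ge e^\Lambda$. Since $\sum_{i\ge0}C_0(2^i\Lambda)^{-k/2}\le4C_0\Lambda^{-k/2}\le\rho$, Lemma \ref{double} can be applied successively with $\Lambda,2\Lambda,4\Lambda,\dots$ without leaving the disc $|z-z_0|\le\rho$. This makes $f$ unbounded on that closed disc, which is impossible. Hence $\|f(z_0)\|<e^\Lambda$, and homogeneity gives $\beta_A(\rho)\le e^\Lambda$.
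\end{proof}

Both parts of Theorem \ref{thmB} come from one construction. We multiply a moment sequence by $e^{-\epsilon u_1u_2}$. This factor is geometric along each coordinate direction, so it preserves the subnormality of the components, but it is logarithmically concave along positive directions.

\begin{proposition}\label{scalar}
Let $n\ge2$, let $\nu\in\Z^n$ have positive entries, and let $\pi$ be the orthogonal projection of $\R^n$ onto $H:=\nu^\perp$. Let $d\ge2$, and suppose that each coordinate $\alpha_i$ agrees on $\cI$ with a polynomial in $\pi\alpha$ of degree at most $d$. Then there is a $k$-hyponormal $n$-variable weighted shift $\bT$, with subnormal components, such that $A=\bT^\nu$ is not subscalar and $\beta_A(\rho)\ge\exp(c\rho^{-2/(d-1)})$ for some $c>0$ and all small $\rho$.
\end{proposition}

\begin{proof}
Let $D\ge1$ be a large parameter. Constants below do not depend on $D$. Note that the hypothesis makes $\pi$ injective on $\cI$.

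\emph{Step 1: a positive array.} Fix orthonormal coordinates in $H$. For $a=(a_\alpha)\in\C^{\cI}$ and $\theta\in\Z_+^{n-1}$, put $b_\theta(a):=\sum_\alpha a_\alpha(\pi\alpha)^\theta$, and define a Hilbert norm by
\[
\|a\|_D^2:=\sum_{\alpha,\beta}a_\alpha\overline{a_\beta}\,e^{\pi\alpha\cdot\pi\beta/D}=\sum_\theta\frac{D^{-|\theta|_1}}{\theta!}|b_\theta(a)|^2 .
\]
Let $N:=\#\cI$. The $b_\theta(a)$ with $|\theta|_1\le N$ determine $a$, so the terms with $|\theta|_1>N$ add up to at most
\[
CD^{-N}|a|^2\le C'\sum_{|\theta|_1\le N}D^{-|\theta|_1}|b_\theta(a)|^2 .
\]
Define $(M_ia)_\alpha:=\alpha_ia_\alpha$. By hypothesis, $b_\theta(M_ia)$ is a fixed linear combination of the $b_{\theta+\theta'}(a)$ with $|\theta'|_1\le d$. Hence $\|M_ia\|_D^2\le C_1D^d\|a\|_D^2$ for some $C_1\ge1$. With $\epsilon:=D^{-d}/(4C_1)$ we obtain
\begin{multline*}
\sum_{\alpha,\beta}a_\alpha\overline{a_\beta}\,e^{\pi\alpha\cdot\pi\beta/D-\epsilon(\alpha_1\beta_2+\alpha_2\beta_1)}\\
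=\sum_{i,j\ge0}\frac{(-\epsilon)^{i+j}}{i!\,j!}\langle M_1^iM_2^ja,M_1^jM_2^ia\rangle_D\ge(2-e^{1/2})\|a\|_D^2\ge0.
\end{multline*}
Let $P_D$ be the centered Gaussian measure on $H$ with covariance $D^{-1}I$, and set
\[
g_u:=e^{|\pi u|^2/(2D)-\epsilon u_1u_2}=e^{-\epsilon u_1u_2}\int_He^{\lambda\cdot u}\,dP_D(\lambda)\qquad(u\in\Z^n).
\]
The ratio $g_{u+\alpha+\beta}\,g_u/(g_{u+\alpha}g_{u+\beta})$ is the kernel just shown to be positive. Thus all Hankel forms of $g$ are nonnegative.

\emph{Step 2: a bounded version.} Let $R:=\lceil2\sqrt{D/\epsilon}\,\rceil\asymp D^{(d+1)/2}$. Since $d\ge2$, $\epsilon R\to0$ as $D\to\infty$. For $v\in\Z_+^n$ put $u:=v-R\nu$, so that $\pi u=\pi v$. If $u_1u_2<0$, the negative factor is $O(R)$ in modulus, and the positive factor is at most $|\nu_1u_2-\nu_2u_1|\le C|\pi v|$. So, for large $D$,
\begin{equation}\label{twist}
e^{-\epsilon u_1u_2}\le e^{|\pi v|},\qquad e^{-\epsilon u_1}\le e,\qquad e^{-\epsilon u_2}\le e .
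\end{equation}
Let $\mu_v$ be the mean value of $e^{\lambda\cdot v}$ over the ball $\{\lambda\in H:|\lambda|\le13\}$, and define
\[
\gamma^D_v:=\mu_v+e^{D-\epsilon u_1u_2}\int_{|\lambda|\le8}e^{\lambda\cdot u}\,dP_D(\lambda).
\]
By (\ref{twist}), $\gamma^D$ satisfies (S) with $C=e^{13}$.

We check (H). The ball defining $\mu_v$ contains a unit ball on which $\lambda\cdot v\ge11|\pi v|$. The functions $e^{\lambda\cdot\alpha}$ $(\alpha\in\cI)$ are linearly independent on every unit ball of $H$. By compactness, the Hankel form of $\mu$ at $v$ is therefore at least $c\,e^{11|\pi v|}|a|^2$.

If $|\pi v|>D$, the Hankel matrix of $\gamma^D-\mu$ at $v$ has entries $O(e^{10|\pi v|})$. If $|\pi v|\le D$, this matrix differs from the positive Hankel matrix of $e^Dg$ at $u$ by entries not exceeding
\[
e^{3D}\int_{|\lambda|>8}e^{2D|\lambda|}\,dP_D\le e^{-5D}\int_He^{3D|\lambda|^2/8}\,dP_D=2^{n-1}e^{-5D}.
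\]
In both cases the form of $\mu$ dominates the error when $D$ is large, and (H) follows.

\emph{Step 3: the shift.} Along the ray through $\nu$,
\[
\gamma^D_{m\nu}=1+P_D(|\lambda|\le8)\,e^{D-\epsilon\nu_1\nu_2(m-R)^2}.
\]
This is at least $e^D/2$ for $m=R$, and at most $2$ for $|m-R|\ge R/2$. Take $D_j:=4^j$, with corresponding integers $R_j$. Choose $j_0\ge1$ so large that Step 2 applies and $R_{j+1}\ge4R_j$ for $j\ge j_0$, and put
\[
\gamma:=\sum_{j\ge j_0}2^{-j}\gamma^{D_j}.
\]
The series converges because $\gamma_v^{D_j}\le2e^{13|v|_1}$, and $\gamma$ satisfies (H) and (S). Let $\bT$ be the shift with moments $\gamma$, and let $x:=[1]_0$. The vectors $A^mx$ are orthogonal and $\|A^mx\|^2=\gamma_{m\nu}$. Both $m=0$ and $m=2R_j$ satisfy $|m-R_i|\ge R_i/2$ for every $i$. Thus, for large $j$,
\begin{equation}\label{bump}
\|x\|\le2,\qquad\|A^{2R_j}x\|\le2,\qquad\|A^{R_j}x\|\ge e^{D_j/3}.
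\end{equation}

Given a small $\rho$, take the largest $j$ with $\rho\le D_j/(8R_j)$. Then $D_j\ge c\rho^{-2/(d-1)}$. Write $R=R_j$, and let $f(z):=\sum_{m=0}^{2R-1}z^{2R-1-m}A^mx$. We have $\|f(1)\|\ge e^{D_j/3}$, while $(A-z)f(z)=A^{2R}x-z^{2R}x$ has norm at most $4e^{D_j/4}$ for $|z-1|\le\rho$. This proves the lower bound for $\beta_A$.

Suppose finally that $A$ is subscalar. Let $\chi$ be smooth, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$, and put $\chi_R(z):=\chi(R(|z|^2-1))$. In the identity
\[
z^R=z^R\chi_R+z^{-R}(1-\chi_R)\,z^{2R},
\]
the functions $z^R\chi_R$ and $z^{-R}(1-\chi_R)$ have $C^l$ norms $O(R^l)$ for each $l$. The continuity of the functional calculus yields $\|A^Rx\|\le CR^l(\|x\|+\|A^{2R}x\|)$ for some $l$ and all $R$. This contradicts (\ref{bump}), since $R_j\asymp D_j^{(d+1)/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
(i) Take $n=k+1$, $\nu=(1,\dots,1)$ and $\zeta=e^{2\pi i/n}$. For $\alpha\in\cI$, the polynomial
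\[
\prod_{j=1}^n(1-\zeta^jt)^{\alpha_j}=(1-t^n)^{\alpha_n}\prod_{j=1}^{n-1}(1-\zeta^jt)^{\alpha_j-\alpha_n}
\]
has degree less than $n$. Its coefficient of $t^n$ vanishes, so $\alpha_n$ equals the coefficient of $t^n$ in the last product. That coefficient is a polynomial of degree at most $n$ in the differences $\alpha_j-\alpha_n$, which are linear functions of $\pi\alpha$. Hence Proposition \ref{scalar} applies with $d=k+1$.

(ii) Take $n=2$ and $\nu=(k,1)$. No two points of $\cI$ differ by a nonzero multiple of $\nu$, so Lagrange interpolation gives the hypothesis of Proposition \ref{scalar} with $d=\#\cI-1$. A polynomial in a generalized scalar pair is generalized scalar, so the pair cannot be subscalar.
\end{proof}

\section{Proof of Theorem \ref{thmC}}

Here $n=2$. The example is built from the kernel of a generic matrix of theta functions. Bundles of this type are a standard source of positive vector bundles with few sections (see \cite[Section 6.3]{Laz}), and Lemma \ref{loop} is a discrete form of the Hartogs phenomenon behind that fact.

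Write points of $\C^2$ as $\xi=s+i\theta$, and let $\cdot$ be the bilinear dot product. A vector-valued entire function with periods $2\pi i\Z^2$ has an expansion $w(\xi)=\sum_{\lambda\in\Z^2}w_\lambda e^{\lambda\cdot\xi}$. We put
\[
\langle w,w'\rangle_s:=\sum_\lambda\langle w_\lambda,w'_\lambda\rangle e^{2\lambda\cdot s}=\int_{[0,2\pi]^2}\langle w(s+i\theta),w'(s+i\theta)\rangle\frac{d\theta}{4\pi^2},
\]
and denote the associated norm by $\|w\|_s$.

Let $\kappa:=k+1$. Let $\mathcal V$ be the space of scalar entire functions $\vartheta$ with periods $2\pi i\Z^2$ such that
\begin{equation}\label{theta}
\vartheta(\xi+m)=e^{\kappa(2m\cdot\xi+m\cdot m)}\vartheta(\xi)\qquad(m\in\Z^2).
\end{equation}
For such a function, $e^{-\kappa|s|^2}|\vartheta(\xi)|$ is periodic under $\Z^2+2\pi i\Z^2$. The space $\mathcal V$ is the tensor square of the space of sections of a line bundle of degree $2\kappa\ge k+2$ on the elliptic curve $\C/(\Z+2\pi i\Z)$. By the Riemann--Roch theorem, every $k$-jet at every point of $\C^2$ is the jet of an element of $\mathcal V$.

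\begin{lemma}\label{generic}
Let $a:=2\,\#\cI$. There is an $a\times(a+2)$ matrix $\Phi$ with entries in $\mathcal V$ such that, at every $\xi\in\C^2$:

\noindent{\rm(i)} $\Phi(\xi)$ is onto;

\noindent{\rm(ii)} if the two columns of $E$ form a local holomorphic frame of $\ker\Phi$, then the block row $(\partial^\gamma E(\xi))_{\gamma\in\cI}$ is injective.

\noindent Moreover, $\Phi$ has an entire right inverse $\Psi$ with periods $2\pi i\Z^2$ and $\|\Psi(\xi)\|\le Ce^{C|s|^2}$.
\end{lemma}

\begin{proof}
Condition (ii) does not depend on the frame, by Leibniz's rule. Fix $\xi$. Condition (i) fails in codimension $3$. Where it holds, we may permute columns and write $\Phi=(P\ Q)$ with $P(\xi)$ invertible. Take the frame $E$ with blocks $-P^{-1}Q$ and $I_2$. Then (ii) says that the $a\times(a-2)$ matrix $(\partial^\gamma(P^{-1}Q)(\xi))_{\gamma\in\cI\setminus\{0\}}$ is injective. For fixed $P$, this matrix depends linearly and surjectively on $Q$, so (ii) also fails in codimension $3$. Since $\xi$ has only two complex parameters, the bad pairs $(\xi,\Phi)$ form a finite union of locally closed analytic sets of dimension less than $\dim\mathcal V^{a\times(a+2)}$. Almost every $\Phi$ therefore satisfies (i) and (ii) everywhere.

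For the right inverse we use H\"ormander's theorem \cite[Theorem 1]{Hor}, which states the following. Let $\varphi\ge0$ be plurisubharmonic on an open set $\Omega\subseteq\C^n$, and let $A_\varphi$ be the algebra of holomorphic functions bounded by some $Ce^{C\varphi}$. Assume that $A_\varphi$ contains the polynomials, and that there are constants $K_i$ such that $z\in\Omega$ and $|z'-z|\le e^{-K_1\varphi(z)-K_2}$ imply $z'\in\Omega$ and $\varphi(z')\le K_3\varphi(z)+K_4$. Then finitely many $f_i\in A_\varphi$ with $\sum|f_i|\ge ce^{-C\varphi}$ generate $A_\varphi$ as an ideal.

These assumptions hold on $\Omega=(\C\setminus\{0\})^2$, with coordinates $z_j=e^{\xi_j}$, for $\varphi=|s|^2$. The maximal minors $\Delta_i$ of $\Phi$ belong to $A_\varphi$, and $\sum|\Delta_i|\ge c\,e^{a\kappa|s|^2}$ by (i) and periodicity. Hence $\sum g_i\Delta_i=1$ with $g_i\in A_\varphi$. Cramer's rule gives matrices $B_i$ over $A_\varphi$ with $\Phi B_i=\Delta_iI$, and we take $\Psi:=\sum g_iB_i$.
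\end{proof}

Fix such a $\Phi$, and let $\mathcal N$ be the space of entire $\C^{a+2}$-valued functions $w$ with periods $2\pi i\Z^2$ and $\Phi w=0$. For $0<\epsilon\le1$ put
\[
\tau(s):=e^{-2\epsilon s_1s_2}.
\]

\begin{lemma}\label{strict}
There are $\epsilon\in(0,1]$ and $h_0\in(0,1]$ such that, for $0<h\le h_0$, $s\in\R^2$ and $w_\alpha\in\mathcal N$,
\[
\sum_{\alpha,\beta\in\cI}\tau(s+h\alpha+h\beta)\langle w_\alpha,w_\beta\rangle_{s+h\alpha+h\beta}\ge0 .
\]
\end{lemma}

\begin{proof}
We have
\[
\tau(s+h\alpha+h\beta)=\tau(s)^{-1}\tau(s+h\alpha)\tau(s+h\beta)\,e^{-2\epsilon h^2(\alpha_1\beta_2+\alpha_2\beta_1)} .
\]
Also, $\langle w_\alpha,w_\beta\rangle_{s+h\alpha+h\beta}$ is the mean over $\theta$ of $\langle w_\alpha(\xi+2h\alpha),w_\beta(\xi+2h\beta)\rangle$. So it suffices to prove that
\begin{equation}\label{point}
\sum_{\alpha,\beta}e^{-2\epsilon h^2(\alpha_1\beta_2+\alpha_2\beta_1)}\langle y_\alpha,y_\beta\rangle\ge0
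\quad\text{whenever }y_\alpha\in\ker\Phi(\xi+2h\alpha).
\end{equation}
Since $\ker\Phi$ is periodic, $\xi$ may be confined to a compact set. Using finitely many local frames, we find $\delta\in(0,1)$ such that each such $\xi$ has a frame $E(\xi+2\zeta)$ on the polydisc $|\zeta_j|\le\delta$, with $E$ uniformly bounded and the matrix in Lemma \ref{generic}(ii) uniformly bounded below.

Write $y_\alpha=E(\xi+2h\alpha)c_\alpha$ with $c_\alpha\in\C^2$. Put $b_\gamma:=\sum_\alpha(h\alpha)^\gamma c_\alpha$ and $B:=\max_{\gamma\in\cI}|b_\gamma|$. The matrix $(\alpha^\gamma)_{\alpha,\gamma\in\cI}$ is invertible, so $|c_\alpha|\le Ch^{-k}B$. For small $h$ and any bounded holomorphic matrix function $F$ on the polydisc, Taylor's formula gives
\[
\Big|\sum_\alpha F(h\alpha)c_\alpha-\sum_{\gamma\in\cI}\frac{\partial^\gamma F(0)}{\gamma!}b_\gamma\Big|\le ChB\|F\|_\infty .
\]
Apply this to $F(\zeta)=\zeta_1^i\zeta_2^jE(\xi+2\zeta)$. The vectors $Y_{ij}:=\sum_\alpha(h\alpha_1)^i(h\alpha_2)^jy_\alpha$ then satisfy $|Y_{ij}|\le CB$ uniformly in $i,j$. For small $h$, Lemma \ref{generic}(ii) also gives $|Y_{00}|\ge cB$. The sum in (\ref{point}) equals
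\[
\sum_{i,j\ge0}\frac{(-2\epsilon)^{i+j}}{i!\,j!}\langle Y_{ij},Y_{ji}\rangle\ge\big(c^2-C^2(e^{4\epsilon}-1)\big)B^2,
\]
which is nonnegative for small $\epsilon$.
\end{proof}

From now on $\epsilon$ is fixed as in Lemma \ref{strict}.

\begin{lemma}\label{loop}
There are constants $C$ and $M\ge1$, and a nonzero $x\in\mathcal N$ with $\|x\|_s\le Ce^{M|s|^2}$, having the following property. For each integer $r\ge1$, one can write $x=\sum_{i=1}^{8r+2}w^i$ with $w^i\in\mathcal N$, and choose lattice points $m^i$ on the boundary of the square $[-r,r]^2$, so that
\[
\tau(m^i)\|w^i\|_{m^i}^2\le Ce^{-\epsilon r^2},\qquad\|w^i\|_s\le Ce^{M(|s|^2+r^2)}\quad(s\in\R^2).
\]
\end{lemma}

\begin{proof}
Let $x$ be a nonzero column of the rank two idempotent $I-\Psi\Phi$. Split $x=x^++x^-$, where $x^+$ collects the terms with $\lambda_1+\lambda_2\le0$. Then $\|x^\pm\|_{\pm(t,t)}\le\|x\|_0$ for $t\ge0$. The function $g:=\Phi x^+=-\Phi x^-$ therefore satisfies
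\[
\|g\|_{(t,t)}\le Ce^{2\kappa t^2}\qquad\text{for all real }t .
\]
Split $g=g'+g''$, where $g'$ collects the terms with $\lambda_1\le\lambda_2$. For $s=(t+t',t-t')$ we get
\begin{equation}\label{half}
\|g'\|_s\le Ce^{2\kappa t^2}\ \text{ if }t'\ge0,\qquad\|g''\|_s\le Ce^{2\kappa t^2}\ \text{ if }t'\le0 .
\end{equation}
For $m\in\Z^2$ let $\Psi_m(\xi):=e^{\kappa(m\cdot m-2m\cdot\xi)}\Psi(\xi-m)$. By (\ref{theta}), this is another right inverse of $\Phi$ with periods $2\pi i\Z^2$, and
\begin{equation}\label{psi}
\|\Psi_m(\xi)\|\le Ce^{-\kappa|s|^2+C|s-m|^2}.
\end{equation}
With $o:=(r,r)$ we have
\[
x=(x^+-\Psi_og)+(x^-+\Psi_{-o}g)+(\Psi_o-\Psi_{-o})g'+(\Psi_o-\Psi_{-o})g''.
\]
The first two terms lie in $\mathcal N$. Their norms at $s=o$ and $s=-o$, respectively, are bounded independently of $r$, while $\tau(\pm o)=e^{-2\epsilon r^2}$.

Telescope the third term along the $4r$ unit edges of the boundary path from $o$ to $-o$ through $(r,-r)$. This writes it as a sum of elements $w=(\Psi_m-\Psi_{m'})g'$ of $\mathcal N$, where $|m-m'|=1$ and $m=(t+t',t-t')$ with $t'\ge0$. By (\ref{half}) and (\ref{psi}), $\|w\|_m\le Ce^{-2\kappa t'^2}$. Hence
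\[
\tau(m)\|w\|_m^2\le Ce^{-2\epsilon t^2+2\epsilon t'^2-4\kappa t'^2}\le Ce^{-\epsilon|m|^2}\le Ce^{-\epsilon r^2}.
\]
The fourth term is treated in the same way, along the path through $(-r,r)$. Deleting terms from an expansion does not increase $\|\cdot\|_s$. So the global bounds, with $M$ independent of $r$, follow from (\ref{psi}) and the growth of $\Phi$ and $\Psi$.
\end{proof}

We now turn these data into uniformly bounded shifts.

\begin{lemma}\label{model}
There is a constant $C$ such that, for every large integer $r$, the span $W_r$ of the $w^i$ carries inner products $(\Gamma_v)_{v\in\Z_+^2}$ that satisfy {\rm(H)} and {\rm(S)} with constant $C$, and for which, with $v_r:=(r^2,r^2)$:

\noindent{\rm(i)} $\|[x]_{v_r}\|\ge\|x\|_0/2$;

\noindent{\rm(ii)} $\|[x]_{v_r+u}\|\le C$ for $u\in\Z^2\cap[-r,r]^2$;

\noindent{\rm(iii)} $\|[w^i]_{v_r+rm^i}\|\le Ce^{-\epsilon r^2/2}$ for all $i$.
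\end{lemma}

\begin{proof}
Put $\langle w,w'\rangle_*:=\sum_\lambda\langle w_\lambda,w'_\lambda\rangle e^{|\lambda|^2/(4M)}$. Taking $s=\lambda/(2M)$ in $|w_\lambda|\le\|w\|_se^{-\lambda\cdot s}$, we see from Lemma \ref{loop} that $\|x\|_*<\infty$ and $\|w^i\|_*^2\le Ce^{2Mr^2}$.

Let $L:=400M$ and $P:=\{e^{8L+j/k}:j=0,\dots,k\}^2$. For $v\in\Z_+^2$ put $s(v):=(v-v_r)/r$ and
\begin{gather*}
G_v(w,w'):=\tau(s(v))\sum_{|\lambda|\le Lr}\langle w_\lambda,w'_\lambda\rangle e^{2\lambda\cdot s(v)},\qquad
\mu_v:=e^{-40Lr^2}\sum_{t\in P}t^v,\\
\Gamma_v:=G_v+\mu_v\langle\cdot,\cdot\rangle_* .
\end{gather*}
Increasing $v_1$ by one multiplies the term of $G_v$ indexed by $\lambda$ by $e^{2(\lambda_1-\epsilon s_2(v))/r}$. This factor does not depend on $v_1$, and it is at most $e^{2L+2}$ because $s_2(v)\ge-r$. The other direction is symmetric. Thus (S) holds with constant $e^{8L+1}$.

No nonzero polynomial of degree at most $k$ vanishes on $P$. So the Hankel form of $\mu_v\langle\cdot,\cdot\rangle_*$ at $v$ is at least
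\begin{equation}\label{floor}
c\,e^{-40Lr^2+8L|v|_1}\sum_\alpha\|w_\alpha\|_*^2,
\end{equation}
with $c>0$ independent of $r$ and $v$. Write $v':=v+\alpha+\beta$. From the definitions, $\tau(s(v'))\le e^{2|v'|_1}$ and $|s(v')|\le|v'|_1/r+2r$. We verify (H) in two regions.

Suppose that $|v|_1\ge10r^2$. The coefficient in (\ref{floor}) is then at least $c\,e^{4L|v|_1}$, whereas $|G_{v'}(w,w')|\le Ce^{3L|v|_1}\|w\|_*\|w'\|_*$. This gives (H) for large $r$.

Suppose that $|v|_1<10r^2$. For large $r$ we have $\tau(s(v'))\le e^{22r^2}$ and $|s(v')|\le13r$. If $|\lambda|>Lr$, then
\[
2\lambda\cdot s(v')-|\lambda|^2/(4M)\le26r|\lambda|-100r|\lambda|\le-74Lr^2 .
\]
Hence $G_{v'}(w,w')$ differs from $\tau(s(v'))\langle w,w'\rangle_{s(v')}$ by at most $e^{(22-74L)r^2}\|w\|_*\|w'\|_*$. The untruncated Hankel form is nonnegative by Lemma \ref{strict} with $h=1/r$, and (\ref{floor}) dominates the error. So (H) holds here too.

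Statement (i) follows from $G_{v_r}(x,x)\to\|x\|_0^2$. For $v\in[0,2r^2]^2$ we have $\mu_v\le Ce^{(4-8L)r^2}\le Ce^{-(2M+1)r^2}$. Since $s(v_r+u)=u/r$ and $s(v_r+rm^i)=m^i$, statements (ii) and (iii) follow from Lemma \ref{loop}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Let $\bT$ be the direct sum, over all large $r$, of the shifts given by Lemma \ref{model}. By Lemma \ref{shift}, $\bT$ is a bounded commuting $k$-hyponormal pair with subnormal components. Let $x_r$ denote $[x]_{v_r}$ in the summand $r$. Suppose that $\bS$ is a decomposable pair on $\cX$, and that a bounded operator $J$ satisfies $JT_j=S_jJ$. We show that $Jx_r\to0$. By Lemma \ref{model}(i), $J$ is then not bounded below.

We use three facts due to Taylor \cite{Ta1}, \cite{Ta2}. The spectrum on a quotient lies in the union of the spectra on the space and on the invariant subspace. The spectrum of $S_j$ is the $j$-th projection of $\sigma(\bS)$. The analytic functional calculus respects intertwining maps.

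If the interiors of two closed sets $F,G$ cover $\C^2$, then $\cX/\cE(F)\cong\cE(G)/\cE(F\cap G)$. Hence the pair induced on $\cX/\cE(F)$ has spectrum in $G$. Let $\eta:=\epsilon/8$, and put
\[
N_t:=\{z:e^{-t}\le|z_1|,|z_2|\le e^t\},\qquad F_1:=N_{\eta/4},\qquad F_2:=\overline{\C^2\setminus N_{\eta/2}} .
\]
The spectrum on $\cX/\cE(F_1)$ then misses the torus $\mathbb T^2$, and the spectrum on $\cX/\cE(F_2)$ lies in $N_{3\eta/4}$.

The sets $F_1$ and $F_2$ are disjoint. So the functional calculus on $\cE(F_1\cup F_2)$ supplies a bounded projection that is the identity on $\cE(F_1)$ and zero on $\cE(F_2)$. It follows that
\[
\|y\|\le C\big(\operatorname{dist}(y,\cE(F_1))+\operatorname{dist}(y,\cE(F_2))\big)\qquad(y\in\cX).
\]
Let $J_l$ be $J$ followed by the quotient map onto $\cX/\cE(F_l)$, and keep the notation $\bS$ for the induced pairs. It remains to prove that $J_1x_r\to0$ and $J_2x_r\to0$.

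On $\cX/\cE(F_2)$ both $S_j$ are invertible, and $\|\bS^u\|\le Ce^{\eta|u|_1}$ for $u\in\Z^2$. Applying a large monomial to both sides shows that $J_2[w]_v=\bS^{v-v'}J_2[w]_{v'}$ for all $v,v'\in\Z_+^2$. Therefore
\[
J_2x_r=\sum_i\bS^{-rm^i}J_2[w^i]_{v_r+rm^i}.
\]
By Lemma \ref{model}(iii), $\|J_2x_r\|\le Cr\,e^{2\eta r^2-\epsilon r^2/2}\to0$.

On $\cX/\cE(F_1)$ we have $\|y\|\le C\sum_j\|(S_j-z_j)y\|$, uniformly for $z\in\mathbb T^2$. Iterating gives $\|y\|\le C\sum_{|\alpha|_1=3}\|(\bS-z)^\alpha y\|$. Choose $\chi\in C_c^\infty((-\frac12,\frac12)^2)$ with $\chi(0)=1$, and put
\[
y(z):=\sum_{u\in\Z^2}\chi(u/r)\,z^{-u}J_1[x]_{v_r+u}\qquad(z\in\mathbb T^2).
\]
Up to the factor $z_j$, applying $S_j-z_j$ replaces the coefficients $\chi(u/r)$ by their first differences in the variable $u_j$. Third differences are $O(r^{-3})$, and there are $O(r^2)$ terms. So Lemma \ref{model}(ii) gives $\|y(z)\|\le C/r$ on $\mathbb T^2$. Since $J_1x_r$ is the mean value of $y$, we conclude that $J_1x_r\to0$.
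\end{proof}

\section{Applications}

Theorem \ref{thmA} makes the theory of property $(\beta)$ available for the whole algebra generated by a hyponormal tuple. Two tuples $\bT$ and $\bT'$ are called \emph{quasisimilar} if they are intertwined in both directions by injective operators with dense range.

\begin{corollary}
Let $\bT$ and $\bT'$ be commuting weakly hyponormal $n$-tuples, and let $p$ be a polynomial.

\noindent{\rm(i)} If $\sigma(p(\bT))$ has nonempty interior, then $p(\bT)$ has a nontrivial invariant subspace.

\noindent{\rm(ii)} If $\bT$ and $\bT'$ are quasisimilar, then $p(\bT)$ and $p(\bT')$ have the same spectrum and the same essential spectrum. Consequently $\sigma(\bT)$ and $\sigma(\bT')$ have the same rationally convex hull.
\end{corollary}

\begin{proof}
An operator with $(\beta)$ whose spectrum has interior has a nontrivial invariant subspace \cite{EsPr}. Quasisimilar operators with $(\beta)$ have equal spectra and equal essential spectra \cite{Pu2}. For the last assertion, use $\sigma(p(\bT))=p(\sigma(\bT))$ and the fact that the rational hull of a compact set $K$ is $\bigcap_pp^{-1}(p(K))$.
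\end{proof}

Next, the gap between $k$-hyponormality and $(k+1)$-hyponormality, exhibited in \cite{CLY}, cannot be closed by a similarity or by passing to an extension.

\begin{corollary}
The $k$-hyponormal shift in Theorem \ref{thmB}(i) does not lift to any commuting weakly $(k+1)$-hyponormal tuple.
\end{corollary}

\begin{proof}
If $A$ lifts to $A'$, then $\beta_A\le C\beta_{A'}$. Compare the lower bound $\exp(c\rho^{-2/k})$ with the upper bound $\exp(C\rho^{-2/(k+1)})$ of Theorem \ref{thmA}.
\end{proof}

Franks \cite{Fra} proved that a commuting tuple has a normal extension as soon as each polynomial in it has one. This is the result behind the abstract solution of the Lifting Problem in \cite{CLY}. Theorems \ref{thmA} and \ref{thmC} together show that it has no analogue for decomposable extensions.

\begin{corollary}
There is a pair $\bT$ of commuting subnormal operators such that every $p(\bT)$ lifts to a decomposable operator, while $\bT$ lifts to no decomposable pair.
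\end{corollary}

\end{document}
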